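\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\K{{\cal K}}
\def\bs{{\bf s}}
\def\be{{\bf e}}
\def\bff{{\bf f}}
\def\ba{{\bf a}}
\def\al{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\dn#1{^{\downarrow #1}}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Paths for Bruhat Intervals and\\
Kazhdan--Lusztig Polynomials of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We describe Bruhat intervals and Kazhdan--Lusztig polynomials of an arbitrary
Coxeter group of finite rank by paths on a finite set. The Poincar\'e
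polynomial of $[e,w]$, and every fixed coefficient of $P_{x,w}$, turn out to be
matrix elements of a product of finite matrices taken along any reduced word of
$w$. In particular their growth series are rational. For the whole polynomial
$P_{e,w}$ such a formula is impossible in general.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\ell$ be its length
function and $\le$ its Bruhat order, and write $\ell(x,w)=\ell(w)-\ell(x)$.
The lower intervals obey a simple recursion:
\[
\mbox{if }ws>w,\mbox{ then }[e,ws]=[e,w]\cup[e,w]s.
\]
The two sets on the right overlap, so this does not tell us their size.
Let $P_{x,w}=\sum_ip^{(i)}_{x,w}q^i$ be the Kazhdan--Lusztig polynomials
\cite{KL}, and put
\[
\pi^{(i)}_w(z)=\sum_{x\le w}p^{(i)}_{x,w}\,z^{\ell(x)}.
\]
Since $P_{x,w}(0)=1$ for $x\le w$, the polynomial $\pi_w=\pi_w^{(0)}$ is the
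Poincar\'e polynomial of $[e,w]$. If $W$ is the Weyl group of a Kac--Moody
algebra, $\pi_w$ records the Betti numbers of the Schubert variety $X_w$, and
the $p^{(i)}_{x,w}$ record its local intersection cohomology.

Let us recall what is known for infinite $W$. Bj\"orner and Ekedahl \cite{BE}
proved inequalities among the coefficients of $\pi_w$. Castillo, de la Fuente,
Libedinsky and Plaza \cite{CFLP} pose the problem of computing the
cardinalities of Bruhat intervals, and give a formula for the elements of affine
Weyl groups attached to dominant coweights. Dyer \cite{Dy} determined $P_{x,w}$
for the universal Coxeter groups, and Brenti \cite{Br} expressed it in general
as a sum over chains of the interval. Barkley and Gaetz \cite{BG} showed that,
for infinite irreducible $W$, the coefficient $p^{(1)}_{x,w}$ is bounded exactly
in affine type. In another direction, the automaton of Brink and Howlett
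\cite{BH} has been used to count various {\em subsets} of $W$; see
\cite{Pe,BHS}. Casselman \cite{Ca} has looked for such regular patterns in cells
and $W$-graphs, and points out that the $W$-graph as a whole is usually not
regular. As far as we know, it was not known for general $W$ whether
$\sum_w|[e,w]|\,t^{\ell(w)}$ is rational, or whether $|[e,w]|$ can be computed
in polynomial time.

In this paper we answer both questions, and do the same for every coefficient of
the Kazhdan--Lusztig polynomials. For each $W$ and each $i\ge0$ we construct
finite square matrices $M_s$ $(s\in S)$, a row vector $\la$ and a column vector
$\ga$ such that
\begin{equation}\label{eq:intro}
\pi^{(i)}_w(z)=\la\,M_{s_1}M_{s_2}\cdots M_{s_n}\,\ga
\end{equation}
for every $w\in W$ and every reduced word $s_1\cdots s_n$ of $w$. A formula of
the same kind holds for $p^{(i)}_{x,w}$ with $x$ fixed
(Theorem \ref{th:main}). It follows that
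\[
\sum_{x\le w}p^{(i)}_{x,w}\,z^{\ell(x)}t^{\ell(w)}
\]
is a rational function, and that $p^{(i)}_{x,w}$ is eventually quasi-polynomial
along periodic reduced words. We also compute the Poincar\'e polynomial of an
arbitrary interval $[u,w]$ in polynomial time, for $W$ fixed.

As an example, take $W=\langle a,b,c\mid a^2=b^2=c^2=e\rangle$ and $i=0$. The
rows and columns are indexed by $\emptyset,a,b,c$. We have $\la=(1,0,0,0)$,
$\ga=(1,1,1,1)^T$ and
\[
M_a=\begin{pmatrix}1&z&0&0\\0&0&0&0\\0&z&1&0\\0&z&0&1\end{pmatrix},\quad
M_b=\begin{pmatrix}1&0&z&0\\0&1&z&0\\0&0&0&0\\0&0&z&1\end{pmatrix},\quad
M_c=\begin{pmatrix}1&0&0&z\\0&1&0&z\\0&0&1&z\\0&0&0&0\end{pmatrix}.
\]
The intervals below $a,ab,abc,abca,abcab$ have $2,4,8,14,24$ elements. The
number of pairs $x\le w$ with $\ell(w)=n$ is $4\cdot3^n-3\cdot2^n$.

The case $i=0$ comes from combining two known tools, the positive
subexpressions of \cite{D1,MR} and the automaton of \cite{BH}. For $i>0$ one has
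to decide with finite memory whether two subexpressions have the same product.
The new ingredient is Proposition \ref{prop:fellow}. It shows that two such
subexpressions stay a bounded distance apart, if their product is shorter than
the word by a bounded amount.

Section 1 reviews recognizable functions, dominance of roots, paths and the
Hecke algebra. Section 2 treats the case $i=0$. Section 3 deals with intervals
of bounded length, and section 4 proves (\ref{eq:intro}) and its consequences.
In the last section we show that $i$ has to be kept fixed.

\section{Roots, paths and recognizable functions}

We use \cite{BB} for standard facts on Coxeter groups. For a statement $X$, the
symbol $[X]$ means $1$ if $X$ holds and $0$ otherwise.

\subsection{Recognizable functions}
Let $A$ be a finite alphabet and $K$ a commutative ring. A function $f$ from
words in $A$ to $K$ is {\em recognizable} if
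\[
f(a_1\cdots a_n)=\la M_{a_1}\cdots M_{a_n}\ga
\]
for some finite matrices $M_a$ and vectors $\la,\ga$ over $K$. A set of words is
{\em regular} if a finite automaton accepts it. We need the following elementary
rules; see \cite{BR}.
\begin{description}
\item[(R1)] The indicator function of a regular set is recognizable.
\item[(R2)] Linear combinations and pointwise products of recognizable functions
are recognizable. (Take direct sums and tensor products.)
\item[(R3)] If $f$ is recognizable and $\theta$ is a homomorphism of free
monoids, possibly erasing letters, then $f\circ\theta$ is recognizable.
\item[(R4)] If $f(\ba,\ba')$ is recognizable on the alphabet $A\times A'$, then
$\sum_{\ba'}f(\ba,\ba')$ is recognizable on $A$. (Add the matrices.)
\item[(R5)] If $f$ is recognizable over $K[q]/(q^N)$, then the coefficient of
each $q^j$ in $f$ is recognizable over $K$. (Use the basis
$1,q,\ldots,q^{N-1}$.)
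\item[(R6)] If $f$ is recognizable, then
$\sum_{\ba}f(\ba)t^{|\ba|}=\la(1-t\sum_aM_a)^{-1}\ga$ is rational.
\end{description}

\subsection{Dominance}
Consider the root system of the standard geometric representation, with simple
roots $\al_s$. Let $r_\beta$ be the reflection in a positive root $\beta$. Then
$yr_\beta>y$ if and only if $y\beta>0$. A positive root $\beta$ {\em dominates}
a different positive root $\beta'$ if $y\beta<0$ implies $y\beta'<0$ for all
$y\in W$. Let $E_m$ be the set of positive roots which dominate at most $m$
roots. All simple roots lie in $E_0$.

\begin{theorem}[\cite{BH} for $m=0$, \cite{Fu} in general]\label{th:finite}
The set $E_m$ is finite for every $m\ge0$.
\end{theorem}

Put $\tau_m(y)=\{\beta\in E_m\mid y\beta<0\}$ and $B_m=\tau_m(W)$. The set $B_m$
is finite, and $ys<y$ if and only if $\al_s\in\tau_m(y)$. The next lemma
underlies the automata of \cite{BH,DH,HNW}. We include its short proof.

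\begin{lemma}\label{lem:dom}
Let $s\in S$ and $y\in W$.
\begin{description}
\item[(1)] Let $\beta\in E_m$, $\beta\ne\al_s$. Then $s\beta\in E_{m+1}$. If
$s\beta\notin E_m$, then $s\beta$ dominates $\al_s$.
\item[(2)] If $ys>y$, then $\tau_m(ys)=\{\al_s\}\cup(s\tau_m(y)\cap E_m)$.
\item[(3)] If $ys<y$ and $m\ge1$, then $\tau_{m-1}(ys)=s\tau_m(y)\cap E_{m-1}$.
\end{description}
\end{lemma}

\Proof
If $s\beta$ dominates $\beta'\ne\al_s$, then $\beta$ dominates the positive root
$s\beta'$. So $s\beta$ dominates at most $m$ roots other than $\al_s$, which
gives (1).

For (2), the root $\al_s$ lies in both sides. Let $\beta\in E_m$,
$\beta\ne\al_s$. If $s\beta\in E_m$, then $ys\beta<0$ means
$s\beta\in\tau_m(y)$. Otherwise $s\beta$ dominates $\al_s$. Since $y\al_s>0$, we
get $ys\beta>0$, and $\beta$ lies in neither side.

For (3), the root $\al_s$ lies in neither side. Any other $\beta\in E_{m-1}$
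has $s\beta\in E_m$ by (1), so $ys\beta<0$ means $s\beta\in\tau_m(y)$.
\qed

\subsection{Paths}
Let $\bs=s_1\cdots s_n$ be a word in $S$. A {\em mask}
$\be=(e_1,\ldots,e_n)\in\{0,1\}^n$ defines a {\em path}
\[
x_0=e,\qquad x_k=x_{k-1}s_k^{e_k}\quad(1\le k\le n)
\]
with {\em endpoint} $x_n$. We regard $(\bs,\be)$ as a word in $S\times\{0,1\}$,
and write $\bs|_\be$ for the subword of the letters with $e_k=1$. The $k$-th
step is called
\[
\begin{array}{ll}
\mbox{\em up}&\mbox{if }x_{k-1}s_k>x_{k-1}\mbox{ and }e_k=1,\\
\mbox{\em level}&\mbox{if }x_{k-1}s_k>x_{k-1}\mbox{ and }e_k=0,\\
\mbox{\em down}&\mbox{if }x_{k-1}s_k<x_{k-1}\mbox{ and }e_k=1.
\end{array}
\]
The mask is {\em distinguished} if every step is of one of these three kinds.
It is {\em positive} if every step is up or level. Write $y\dn s$ for the
shorter of $y$ and $ys$. Then a mask is positive if and only if
\begin{equation}\label{eq:positive}
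x_{k-1}=x_k\dn{s_k}\qquad(1\le k\le n).
\end{equation}

\begin{lemma}[\cite{D1,MR}]\label{lem:positive}
Let $\bs$ be a reduced word of $w$. Taking endpoints is a bijection from the
positive masks on $\bs$ to $[e,w]$. If $\be$ is positive with endpoint $x$, then
$\bs|_\be$ is a reduced word of $x$, so $\be$ has $\ell(x,w)$ zeros.
\end{lemma}

\Proof
Endpoints lie in $[e,w]$ by the subword property, and (\ref{eq:positive}) gives
injectivity. Given $x\le w$, put $x_n=x$ and define $x_{n-1},\ldots,x_0$ by
(\ref{eq:positive}). The lifting property gives $x_k\le s_1\cdots s_k$ by
descending induction, so $x_0=e$. The last assertion holds because each up step
raises the length.
\qed

\begin{lemma}\label{lem:automaton}
For each $m$, a finite deterministic automaton accepts exactly the pairs
$(\bs,\be)$ in which $\be$ is distinguished with at most $m$ down steps. Each of
its transitions determines the kind of the step being read.
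\end{lemma}

\Proof
After $k$ letters the state is $(j,\tau_{m-j}(x_k))$, where $j\le m$ is the
number of down steps so far. The state tells whether the next letter is a
descent of $x_k$, and so gives the kind of the step. We reject if the step is of
none of the three kinds, or is an $(m+1)$-st down step. A level step keeps the
state. Up and down steps change it by Lemma \ref{lem:dom} (2) and (3).
\qed

In particular the pairs $(\bs,\be)$ with $\be$ positive form a regular set, and
so do the reduced words. We shall also use that the set $\cal N$, consisting of
the lexicographically first reduced word of each element of $W$, is regular
\cite{BH}.

\subsection{Hecke algebra}
The Hecke algebra has the basis $T_y$ $(y\in W)$ over $\Z[q,q^{-1}]$, with
$T_yT_s=T_{ys}$ if $ys>y$, and $T_yT_s=(q-1)T_y+qT_{ys}$ otherwise. The bar
involution sends $q$ to $q^{-1}$ and $T_s$ to $T_s^{-1}=q^{-1}(T_s+1-q)$. For a
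word $\bs$ put
\[
U_\bs=(T_{s_1}+1-q)\cdots(T_{s_n}+1-q).
\]
The product $T_y(T_s+1-q)$ equals $T_{ys}+(1-q)T_y$ if $ys>y$, and $qT_{ys}$
otherwise. This gives Deodhar's expansion \cite{D1}
\begin{equation}\label{eq:deodhar}
U_\bs=\sum_{\be\ {\rm distinguished}}
q^{\#{\rm down}}(1-q)^{\#{\rm level}}\,T_{x_n}.
\end{equation}
If $\bs$ is a reduced word of $w$, then $U_\bs=q^{\ell(w)}\overline{T_w}$, and we
denote it by
\[
U_w=\sum_{x\le w}A_{x,w}T_x.
\]
Here $A_{w,w}=1$, and up to sign $A_{x,w}$ is the $R$-polynomial.

By \cite{KL}, the element $C_w=\sum_{x\le w}P_{x,w}T_x$ satisfies
$C_w=q^{\ell(w)}\overline{C_w}$. Moreover $P_{w,w}=1$, and
$\deg P_{x,w}<\ell(x,w)/2$ for $x<w$. The first property reads
\begin{equation}\label{eq:bar}
C_w=\sum_{y\le w}q^{\ell(y,w)}P_{y,w}(q^{-1})\,U_y.
\end{equation}
Let $\mu(y,w)$ be the coefficient of $q^{(\ell(y,w)-1)/2}$ in $P_{y,w}$. For
$ws>w$ one has \cite{KL}
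\begin{equation}\label{eq:KLrec}
C_wC_s=C_{ws}+\sum_{y<w,\ ys<y}\mu(y,w)\,q^{(\ell(y,w)+1)/2}\,C_y.
\end{equation}

\section{Bruhat intervals}

Here we treat the case $i=0$, in which the matrices are completely explicit.

\subsection{Description of lower intervals}
For $b\in B_0$ and $\al_s\notin b$, put $b\cdot s=\{\al_s\}\cup(sb\cap E_0)$.
Define matrices indexed by $B_0$ by
\[
M_s(b,b')=[\al_s\notin b]\,\bigl([b'=b]+z\,[b'=b\cdot s]\bigr).
\]
Let $\la(b)=[b=\emptyset]$ and $\ga(b)=1$.

\begin{theorem}\label{th:zero}
For every reduced word $s_1\cdots s_n$ of $w$, we have
$\pi_w(z)=\la M_{s_1}\cdots M_{s_n}\ga$.
\end{theorem}

\Proof
By Lemma \ref{lem:dom} (2), the right hand side is the sum of $z^{\#{\rm up}}$
over the positive masks. Now apply Lemma \ref{lem:positive}.
\qed

\begin{remark}
Let $J\subset S$. With $\ga(b)=[\al_s\notin b\mbox{ for all }s\in J]$ we count
only the minimal representatives of $W/W_J$. This gives the Betti numbers of
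Schubert varieties in partial flag varieties.
\end{remark}

\begin{example}
{\rm Let $W$ be the group of the introduction. Then $E_0$ consists of the simple
roots, and $\tau_0(y)$ is the last letter of $y$. For $n\ge1$, let $F_n$ be the
sum of $z^{\ell(x)}$ over the pairs $x\le w$ with $\ell(w)=n$ whose last step is
level. Those whose last step is up contribute $zF_n$. A pair has two level
continuations if $x=e$ or its last step is up, and one otherwise. So $F_1=3$ and
$F_{n+1}=(1+2z)F_n+3\cdot2^{n-1}$, whence
\[
\sum_{x\le w}z^{\ell(x)}t^{\ell(w)}
=1+\frac{3t(1+z)(1-t)}{(1-2t)(1-t-2zt)}.
\]
At $z=1$ this is $4/(1-3t)-3/(1-2t)$.}
\end{example}

\subsection{Description of arbitrary intervals}
For masks on the same word, $\bff\le\ba$ means $f_k\le a_k$ for all $k$. Let
$\bs$ be a reduced word of $w$. Applying Lemma \ref{lem:positive} twice, we
identify the pairs $u\le x$ in $[e,w]$ with the pairs of masks $\bff\le\ba$ such
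that $\ba$ is positive on $\bs$ and $\bff|_\ba$ is positive on $\bs|_\ba$.

\begin{theorem}\label{th:chains}
Fix $(W,S)$.
\begin{description}
\item[(1)] For each $r\ge1$ the following series is rational:
\[
\sum_{y_1\le\cdots\le y_r\le w}z_1^{\ell(y_1)}\cdots z_r^{\ell(y_r)}t^{\ell(w)}.
\]
\item[(2)] Given reduced words of $u$ and $w$, the polynomial
$\sum_{u\le x\le w}z^{\ell(x)}$ can be computed in time polynomial in
$\ell(u)+\ell(w)$.
\end{description}
\end{theorem}

\Proof
(1) Encode a chain by the word $\bs\in\cal N$ of $w$ together with masks
$\ba_1\le\cdots\le\ba_r$. Here $\ba_r$ is positive on $\bs$, and each other mask
is positive on the subword selected by the next one. The indicator of these
conditions is recognizable by Lemma \ref{lem:automaton} and (R1)--(R3). The
weight $\prod_jz_j^{\ell(y_j)}$ is a product over the letters. So (R6) applies.

(2) We must sum $z^{\ell(x)}$ over the pairs $\bff\le\ba$ above for which $\bff$
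has endpoint $u$. Let $x_k$ and $u_k$ be the paths of $\ba$ and $\bff$. Each
$u_k$ is a prefix of $u$, that is, $\ell(u_k)+\ell(u_k^{-1}u)=\ell(u)$. The
conditions at step $k+1$ depend only on the state $(\tau_0(x_k),u_k)$. Hence the
sum can be computed letter by letter. Products and descents in $W$ are found in
polynomial time from the geometric representation, which is defined over a fixed
number field. It remains to bound the number of prefixes polynomially.

A prefix $v$ is determined by $I(v)=\{\beta>0\mid v^{-1}\beta<0\}$. This is a
subset of $I(u)$ closed under passing to dominated roots, and
$|I(u)|=\ell(u)$. Niblo and Reeves \cite{NR} proved that there is a constant
$c=c(W)$ with the following property. Among any $c+1$ positive roots there are
two, $\beta$ and $\beta'$, such that one of the four sign patterns of
$(y\beta,y\beta')$ occurs for no $y\in W$. For roots in $I(u)$ the patterns
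$(+,+)$ and $(-,-)$ do occur, so one of the two roots dominates the other. By
Dilworth's theorem, $I(u)$ is a union of $c$ chains for dominance. So $u$ has at
most $(\ell(u)+1)^c$ prefixes.
\qed

\section{Intervals of bounded length}

We now show that, for each $d$, the polynomials $P_{x,w}$ with $\ell(x,w)=d$ are
recognizable. These intervals can be arbitrarily large, and their polynomials
can take infinitely many values \cite{BG}.

\subsection{Comparison of two paths}
Write $y\to y'$ if $y'=yr_\beta$ with $\beta\in E_0$ and $y\beta>0$. Then
$\ell(y')>\ell(y)$. Write $y\preceq y'$ if a sequence of such arrows, possibly
empty, leads from $y$ to $y'$. Since the simple roots lie in $E_0$, we have
\begin{equation}\label{eq:below}
y\dn s\preceq y,\qquad y\dn s\preceq ys.
\end{equation}
It is classical that $y\mapsto y\dn s$ preserves the Bruhat order. The point of
the next lemma is that only finitely many reflections are needed.

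\begin{lemma}\label{lem:monotone}
If $y\preceq y'$, then $y\dn s\preceq(y')\dn s$ for every $s\in S$.
\end{lemma}

\Proof
It is enough to treat a single arrow, so let $y'=yr_\beta$ with $\beta\in E_0$
and $y\beta>0$. If $\beta=\al_s$, the two sides are equal. If $y's>y'$, then
$y\dn s\preceq y\to y'=(y')\dn s$.

Suppose that $\beta\ne\al_s$ and $y's<y'$. Then $s\beta>0$, and
\[
y's=(ys)\,r_{s\beta},\qquad(ys)(s\beta)=y\beta>0.
\]
We claim that $s\beta\in E_0$. If not, $s\beta$ dominates $\al_s$ by
Lemma \ref{lem:dom} (1). Since $(y's)(s\beta)=y'\beta=-y\beta<0$, we get
$(y's)\al_s<0$. This means $y'<y's$, a contradiction. Therefore
$y\dn s\preceq ys\to y's=(y')\dn s$.
\qed

Let $G_d$ be the set of products of at most $d$ reflections $r_\beta$ with
$\beta\in E_0$. It is finite by Theorem \ref{th:finite}.

\begin{proposition}\label{prop:fellow}
Let $\be$ and $\bff$ be masks on $\bs$, with paths $(x_k)$ and $(y_k)$. Assume
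that $\be$ is positive with $d$ zeros, and that $x_n=y_n$. Then
$x_k^{-1}y_k\in G_d$ for all $k$.
\end{proposition}

\Proof
We show $x_k\preceq y_k$ by descending induction on $k$. This holds for $k=n$.
Assume it for $k$. Since $y_{k-1}\in\{y_k,y_ks_k\}$, we obtain from
(\ref{eq:positive}), Lemma \ref{lem:monotone} and (\ref{eq:below})
\[
x_{k-1}=x_k\dn{s_k}\preceq y_k\dn{s_k}\preceq y_{k-1}.
\]
Now $\ell(y_k)\le k$, while $\ell(x_k)=e_1+\cdots+e_k\ge k-d$. Each arrow raises
the length, so a sequence of arrows from $x_k$ to $y_k$ has at most $d$ terms.
\qed

Let $L_d$ be the set of triples $(\bs,\be,\bff)$ such that $\be$ is positive
with exactly $d$ zeros and $\bff$ has the same endpoint as $\be$.

\begin{corollary}\label{cor:equal}
The set $L_d$ is regular.
\end{corollary}

\Proof
The conditions on $\be$ alone are regular by Lemma \ref{lem:automaton}. In
addition we keep track of $g_k=x_k^{-1}y_k$, using $g_0=e$ and
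$g_k=s_k^{e_k}g_{k-1}s_k^{f_k}$. We reject if $g_k$ leaves $G_d$, and accept if
$g_n=e$. Every accepted triple lies in $L_d$. By Proposition \ref{prop:fellow},
every triple of $L_d$ is accepted.
\qed

\subsection{Description of the polynomials}
Let $F$ be an integer valued function on the pairs $x\le w$ with $\ell(x,w)=d$.
Put $\widehat F(\bs,\be)=F(x,w)$ if $\bs$ is a reduced word of $w$ and $\be$ is
a positive mask with $d$ zeros and endpoint $x$. In all other cases put
$\widehat F(\bs,\be)=0$. Let $\K_d$ be the additive group of those $F$ for which
$\widehat F$ is recognizable over $\Z$. For $F\in\K_d$ and $F'\in\K_{d'}$ define
\[
(F*F')(x,w)=\sum_{x\le y\le w,\ \ell(x,y)=d}F(x,y)F'(y,w)
\qquad(\ell(x,w)=d+d').
\]

\begin{lemma}\label{lem:conv}
We have $F*F'\in\K_{d+d'}$.
\end{lemma}

\Proof
We claim that
\[
\widehat{F*F'}(\bs,\be)=\sum_{\ba,\bff}[\bff\le\ba]\,\widehat{F'}(\bs,\ba)\,
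\widehat F(\bs|_\ba,\bff|_\ba)\,[(\bs,\be,\bff)\in L_{d+d'}].
\]
Both sides vanish unless $\bs$ is a reduced word of some $w$ and $\be$ is
positive with $d+d'$ zeros. In that case let $x$ be the endpoint of $\be$. By
Lemma \ref{lem:positive}, the relevant $\ba$ correspond to the $y\le w$ with
$\ell(y,w)=d'$. For each of them the relevant $\bff$ correspond to the $x'\le y$
with $\ell(x',y)=d$. The last factor is $[x'=x]$, and the claim follows. The
right hand side is recognizable by Corollary \ref{cor:equal} and (R1)--(R4).
\qed

On the pairs with $\ell(x,w)=d$, let $a^{(j)}_d(x,w)$ and $p^{(j)}_d(x,w)$ be the
coefficients of $q^j$ in $A_{x,w}$ and $P_{x,w}$. Both are zero for $j<0$.

\begin{theorem}\label{th:short}
For all $d\ge0$ and all $j$, the functions $a^{(j)}_d$ and $p^{(j)}_d$ belong to
$\K_d$.
\end{theorem}

\Proof
Let $\bs$ be a reduced word of $w$, and let $\ell(x,w)=d$. A distinguished mask
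with endpoint $x$ has $\#{\rm level}+2\,\#{\rm down}=d$. Let
$\nu_h(\bs,\be)$ be the number of distinguished masks $\bff$ with exactly $h$
down steps and $(\bs,\be,\bff)\in L_d$. It is recognizable by
Lemma \ref{lem:automaton}, Corollary \ref{cor:equal} and (R4). By
(\ref{eq:deodhar}), $\widehat{a^{(j)}_d}(\bs,\be)$ is the coefficient of $q^j$ in
\[
[\bs\mbox{ is reduced}]\sum_{0\le h\le d/2}\nu_h(\bs,\be)\,q^h(1-q)^{d-2h}.
\]
Hence $a^{(j)}_d\in\K_d$.

For $p^{(j)}_d$ we use induction on $d$. If $d=0$, it equals $a^{(j)}_0$. Let
$d\ge1$. We have $p^{(j)}_d=0$ for $j\ge d/2$, so assume $j<d/2$. Comparing the
coefficients of $T_x$ in (\ref{eq:bar}), we get
\[
P_{x,w}(q)-q^dP_{x,w}(q^{-1})
=\sum_{x<y\le w}A_{x,y}\,q^{\ell(y,w)}P_{y,w}(q^{-1}).
\]
The second term on the left involves only degrees greater than $d/2$. Therefore
\[
p^{(j)}_d=\sum_{c=0}^{d-1}\ \sum_{0\le h\le c/2}a^{(j-c+h)}_{d-c}*p^{(h)}_c.
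\]
This lies in $\K_d$ by the induction hypothesis and Lemma \ref{lem:conv}.
\qed

\begin{remark}
In particular, the edge weights $\mu(x,w)$ of the $W$-graph are recognizable for
each fixed value of $\ell(x,w)$.
\end{remark}

\section{Kazhdan--Lusztig polynomials}

We pass from short intervals to arbitrary ones by means of (\ref{eq:bar}).

\subsection{Description of the coefficients}
Call a function on $W$ {\em recognizable} if the function on words which agrees
with it on reduced words, and vanishes on all other words, is recognizable.

\begin{theorem}\label{th:main}
Let $(W,S)$ be any Coxeter system of finite rank, and let $i\ge0$.
\begin{description}
\item[(1)] The function $w\mapsto\pi^{(i)}_w(z)$ is recognizable over
$\Z[z,z^{-1}]$.
\item[(2)] For each $x\in W$, the function $w\mapsto p^{(i)}_{x,w}$ is
recognizable over $\Z$.
\end{description}
\end{theorem}

\Proof
Let $\phi$ be the $\Z[q,q^{-1}]$-linear functional on the Hecke algebra with
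$\phi(T_y)=z^{\ell(y)}$ in case (1), and $\phi(T_y)=[y=x]$ in case (2). The
function in question is the coefficient of $q^i$ in $\phi(C_w)$.

Let $u_j(\bs)$ be the coefficient of $q^j$ in $\phi(U_\bs)$. We first show that
$u_j$ is recognizable. Modulo $q^{j+1}$, only masks with at most $j$ down steps
contribute to (\ref{eq:deodhar}).

In case (1), take the automaton of Lemma \ref{lem:automaton} with $m=j$. Give
its up, level and down transitions the weights $z$, $1-q$ and $qz^{-1}$. The
product of the weights along an accepted mask is $\phi$ of its term in
(\ref{eq:deodhar}). By (R4), $\phi(U_\bs)$ is recognizable over
$\Z[z,z^{-1}][q]/(q^{j+1})$.

In case (2), a path with at most $j$ down steps and endpoint $x$ stays among the
finitely many elements of length at most $\ell(x)+j$. Take these elements as
states, with initial state $e$ and final state $x$. Give up, level and down steps
the weights $1$, $1-q$ and $q$. This shows that $\phi(U_\bs)$ is recognizable
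over $\Z[q]/(q^{j+1})$.

In both cases $u_j$ is recognizable by (R5).

Now apply $\phi$ to (\ref{eq:bar}). An element $y$ with $\ell(y,w)=d$ contributes
$\sum_hp^{(h)}_{y,w}q^{d-h}\phi(U_y)$, where $h\le d/2$. This affects the
coefficient of $q^i$ only if $d-h\le i$, which forces $d\le2i$. Let $\bs$ be a
reduced word of $w$. By Lemma \ref{lem:positive}, the coefficient of $q^i$ in
$\phi(C_w)$ is
\[
\sum_{d=0}^{2i}\ \sum_{\substack{0\le h\le d/2\\ d-h\le i}}\ \sum_{\ba}
\widehat{p^{(h)}_d}(\bs,\ba)\;u_{i-d+h}(\bs|_\ba).
\]
This expression vanishes if $\bs$ is not reduced. It is recognizable by
Theorem \ref{th:short} and (R2)--(R4).
\qed

This proves (\ref{eq:intro}). For fixed $W$, $i$ and $x$, the integer
$p^{(i)}_{x,w}$ is thus obtained from a reduced word with $O(\ell(w))$ arithmetic
operations.

\subsection{Growth series}

\begin{corollary}\label{cor:rational}
For all $i,d\ge0$ and $u\in W$, the series
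\[
\sum_{x\le w}p^{(i)}_{x,w}z^{\ell(x)}t^{\ell(w)},\qquad
\sum_wp^{(i)}_{u,w}t^{\ell(w)},\qquad
\sum_{x\le w,\ \ell(x,w)=d}p^{(i)}_{x,w}t^{\ell(w)}
\]
are rational functions.
\end{corollary}

\Proof
Multiply the functions of Theorems \ref{th:main} and \ref{th:short} by
$[\bs\in\cal N]$ and apply (R6).
\qed

By (R2) the same holds for products of these functions of $w$. For instance,
$\sum_w|[e,w]|^k\,t^{\ell(w)}$ is rational for every $k\ge1$.

\subsection{Periodic words}
Let ${\bf u},{\bf v},{\bf u}'$ be words such that ${\bf u}{\bf v}^k{\bf u}'$ is
reduced for all $k\ge0$, and let $w_k$ be the element it represents. The powers
of a Coxeter element of an infinite irreducible group are an example \cite{Sp}.

\begin{corollary}
Fix $i\ge0$ and $x\in W$.
\begin{description}
\item[(1)] The polynomials $\pi^{(i)}_{w_k}(z)$ satisfy a linear recurrence whose
coefficients do not depend on $k$.
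\item[(2)] For large $k$, the integer $p^{(i)}_{x,w_k}$ is a quasi-polynomial in
$k$ of degree at most $i$.
\end{description}
\end{corollary}

\Proof
By Theorem \ref{th:main}, both sequences have the form $\la'M^k\ga'$. The
Cayley--Hamilton theorem gives (1). It also shows that
$\sum_kp^{(i)}_{x,w_k}t^k$ is rational, with a denominator in $1+t\Z[t]$.

We bound the coefficients by Deodhar's count of defects \cite{D2}. Let
$s_1\cdots s_n$ be a reduced word of $w$. The product $T_yC_s$ equals
$T_y+T_{ys}$ if $ys>y$, and $q(T_y+T_{ys})$ otherwise. So the coefficient of
$q^iT_x$ in $C_{s_1}\cdots C_{s_n}$ counts the paths $(x_j)$ with endpoint $x$
having exactly $i$ indices $j$ with $x_{j-1}s_j<x_{j-1}$. Reading from right to
left, such a path is determined by the set of these indices. Hence there are at
most $\binom ni$ of them. All Kazhdan--Lusztig polynomials have nonnegative
coefficients \cite{EW}. So (\ref{eq:KLrec}) shows inductively that $C_w$ is
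coefficientwise at most $C_{s_1}\cdots C_{s_n}$. Thus
$0\le p^{(i)}_{x,w}\le\binom ni$, and $p^{(i)}_{x,w_k}=O(k^i)$.

The reciprocals of the poles of the series are therefore nonzero algebraic
integers of modulus at most $1$, and their set is closed under conjugation. By
Kronecker's theorem they are roots of unity. This proves quasi-polynomiality,
and the estimate gives the bound on the degree.
\qed

\section{Discussion}

We close with two points: the need to fix $i$, and what remains open.

The size of our matrices depends on $i$. This cannot be avoided.

\begin{proposition}
Let $W=\langle a,b,c,f,g\mid a^2=b^2=c^2=f^2=g^2=e\rangle$. The function
$w\mapsto P_{e,w}$ is not recognizable over $\Q(q)$.
\end{proposition}

\Proof
We first recall a special case of \cite{Dy}. If $s_1\cdots s_n$ is a reduced word
of $w$ with $s_k\ne s_{k+2}$ for all $k$, then $C_w=C_{s_1}\cdots C_{s_n}$.
Indeed, every $v\ne e$ has a single right descent $t$. If $y<v$, $yt>y$ and
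$\mu(y,v)\ne0$, then $y=vt$ \cite{KL}. So the sum in (\ref{eq:KLrec}) vanishes at
every step.

Put $v_j=(abc)^j$ and $w_{jk}=v_j\,fg\,v_k^{-1}$ for $j,k\ge1$. By the above,
$C_{w_{jk}}=C_{v_j}C_fC_gC_{v_k^{-1}}$. Terms involving $f$ or $g$ do not
contribute to the coefficient of $T_e$. The coefficient of $T_e$ in $T_yT_{y'}$
is $q^{\ell(y)}[y'=y^{-1}]$, and $P_{y^{-1},v^{-1}}=P_{y,v}$. Hence
\[
q^{-3(j+k)/2}P_{e,w_{jk}}
=\sum_y\bigl(q^{-\ell(y,v_j)/2}P_{y,v_j}\bigr)
\bigl(q^{-\ell(y,v_k)/2}P_{y,v_k}\bigr).
\]
By the degree bound, the right hand side tends to $[j=k]$ as $q\to+\infty$. So
the matrix $(P_{e,w_{jk}})_{j,k\ge1}$ has infinite rank over $\Q(q)$. If the
function were recognizable by $D\times D$ matrices, each entry would be the
product of a row vector depending on $j$ and a column vector depending on $k$.
The rank would then be at most $D$.
\qed

Theorem \ref{th:zero} computes $|[e,w]|$ for every element of every Coxeter
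group of finite rank. It does not give the convex-geometric formula which
\cite{CFLP} expect for all elements of affine Weyl groups. For $i>0$ our matrices
are very large, and we do not know how their least possible size grows with $i$.
They also have negative entries, so Theorem \ref{th:main} does not decide whether
the reduced words of the elements with $p^{(i)}_{e,w}=0$ form a regular set.
Matrices with nonnegative integer entries would settle this, and would give a
combinatorial interpretation of each coefficient. We leave their existence as a
question.

\end{document}
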